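\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\thetheorem{\thesection.\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Dd}{\mathbb D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wc}{\mathcal W}
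\newcommand{\II}{\mathds 1}
\newcommand{\ms}{\mathsf m}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title[Quality factor of rough micro-disks]{The exact order of the quality factor in 2D optical micro-disks with a rough sidewall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The whispering gallery resonances of a perfect dielectric disk are exponentially close to the real axis. In actual devices their widths are governed by the roughness of the sidewall, and are estimated by a formal scattering law. We prove this law for transverse magnetic modes.

The cavity is a fixed deformation of a disk, whose $\ell$-th Fourier coefficient is Gaussian of size $\ve\ell^{-s}$, with $s$ large. We show that, almost surely, \emph{every} resonance $k$ of high frequency satisfies $|\Im k|\ge c\,\ve^2|\Re k|^{3-2s}$. Conversely, for almost every optical index, at least $cK^2$ resonances with real part in $[K,2K]$ attain this bound up to a factor $\log^2K$, and up to a constant along a sequence of values of $K$. The proof combines barriers created by invariant circles of the billiard map, a bilinear spectral averaging in the optical index, and a bound on clusters of eigenvalues.
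\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
An optical micro-resonator is judged first by its quality factor $Q=\Re k/|\Im k|$, where $k$ is a scattering resonance. The largest values come from whispering gallery modes, which are confined by total internal reflection. For disks with radial index, \textsc{Balac}, \textsc{Dauge} and \textsc{Moitier} \cite{BDM} expanded the corresponding resonances to all orders. They point out two limits of such a description. The expansions are real, so they do not determine $Q$. Moreover, the exponentially large $Q$ of the ideal disk loses its physical meaning at high frequency, where other losses, edge roughness among them, take over. We determine the order of $Q$ when the edge is rough.

\subsection*{Investigation framework}
Consider the cavity $\{r<1+f(\theta)\}$, and let $\sigma_\ell^2$ be the variance of the $\ell$-th Fourier coefficient of $f$. A trapped mode has an angular frequency larger than $k$. It radiates when a harmonic of $f$, of order comparable to $k$, sends it to an angular frequency smaller than $k$. Fermi's golden rule then suggests
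\[
   |\Im k|\asymp k^3\sigma_k^2,\qquad\text{that is}\qquad Q\asymp (k\sigma_k)^{-2}. \tag{$\star$}
\]
Formulas of this type are standard in optics \cite{PL,GPI,BJP}.

For a fixed cavity and $k\to\infty$, however, $(\star)$ does not follow from perturbation theory around the disk. The deformation is many wavelengths deep, the billiard is in general not integrable, and the modes are unknown. Light could leak faster than predicted, through a chain of small changes of angular frequency. It could also leak more slowly: among the $K^2$ modes of frequency of order $K$, one might avoid the roughness or cancel its own radiation. We prove that $(\star)$ is nevertheless the exact order of the smallest widths.

\subsection*{Connection with literature}
Exponentially small widths are classical for disks and balls; see \cite{Cap}, and \cite{Wat} for the Maxwell system. For smooth strictly convex cavities, \textsc{Popov} and \textsc{Vodev} \cite{PV} obtained resonances with $\Im k=O(|k|^{-\infty})$; see also \cite{CPV,Gal,MS}. The general lower bound $|\Im k|\ge e^{-C|k|}$ is due to \textsc{Bellassoued} \cite{Bel}, after \textsc{Burq} \cite{Bur} for obstacles. \textsc{Lafontaine}, \textsc{Spence} and \textsc{Wunsch} \cite{LSW} bound the resolvent polynomially outside a small set of frequencies, but that set contains the narrow resonances. Deformed disks have been studied by formal expansions \cite{Dub} and numerically \cite{RZ}. We know of no earlier proof of the order of whispering gallery widths in a cavity without separation of variables.

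Several ideas are borrowed. The normal form near an invariant circle goes back to \textsc{Lazutkin} \cite{Laz} and \textsc{Colin de Verdi\`ere} \cite{CdV}. Iterated resolvent identities and spectral averaging come from the theory of random operators \cite{FS,SW}. The bound on clusters is a quantitative form of the argument for generic simplicity \cite{Uhl}; compare with \cite{DE}. Small ball estimates combined with nets are a standard tool for random matrices.

\subsection*{Scope of the results}
We treat transverse magnetic modes and a constant index. The shape is close to a disk, with a threshold independent of the frequency. The exponent $s$ must exceed an absolute constant, which we do not compute. We obtain the order of the widths and not a leading constant.

\subsection*{Organization of the paper}
Section~\ref{s:main} states the results, and Section~\ref{s:ref} introduces a reference cavity. The lower bound is proved in Section~\ref{s:low}. Sections~\ref{s:bar} and~\ref{s:av} prepare the upper bound, which is proved in Section~\ref{s:up}.

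\subsection*{Notation}
We write $\T=\R/2\pi\mathbb Z$ and $D=-i\partial_\theta$. Norms without subscript are $L^2$ norms. Bessel and Hankel functions are denoted by $J_\ell$ and $H^\pm_\ell$, with $H^+_\ell=H^{(1)}_\ell$.

%=====================================================
\section{Problem setting and main results}\label{s:main}

\subsection{Helmholtz equation for a rough micro-disk}
Let $\Omega=\{r<1+f(\theta)\}$ have optical index $n>1$. A \emph{resonance} is a number $k$ with $\Re k>0$ for which there is a nonzero $u\in H^2_{\rm loc}(\R^2)$ such that
\begin{equation}\label{e:P}
  \Delta u+k^2\big(1+(n^2-1)\II_\Omega\big)u=0,\qquad
  u=\sum_{\ell\in\mathbb Z} c_\ell H^+_\ell(kr)e^{i\ell\theta}\quad\text{for large }r .
\end{equation}
Resonances satisfy $\Im k<0$ and are counted with multiplicity \cite{DZ}.

\begin{assumption}
The profile is
\[
  f(\theta)=f_0(\theta)+\ve\sum_{\ell\ge0}(1+\ell)^{-s}\,(\xi_\ell\cos\ell\theta+\xi'_\ell\sin\ell\theta),
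\]
where $f_0\in C^\infty(\T)$ is deterministic, $0<\ve\le1$, and $\xi_\ell,\xi'_\ell$ are independent standard Gaussian variables.
\end{assumption}

Set $|f|_{r_0}=\sum_\ell(1+|\ell|)^{r_0}|\hat f_\ell|$ and let $\Uc$ be the event $\{|f|_{r_0}\le\delta_0\}$. If $|f_0|_{r_0}<\delta_0$ and $s>r_0+1$, its probability is positive and tends to $1$ as $\ve\to0$.

\subsection{Rough sidewall: Main results}
There are absolute constants $r_0$ and $s_0>r_0+1$ with the following property. For every $s\ge s_0$ and every compact interval $\Ic\subset(1,\infty)$, there are $\delta_0,c,C>0$ such that the next statements hold for all $f_0$ and $\ve$.

\begin{theorem}\label{th:A}
Let $n\in\Ic$. Almost surely on $\Uc$, every resonance with sufficiently large real part satisfies
\[
   |\Im k|\ \ge\ c\,\ve^2\,(\Re k)^{3-2s}.
\]
\end{theorem}

Let $\mathcal N(K,M)$ be the number of resonances with $K\le\Re k\le2K$ and $|\Im k|\le M\ve^2K^{3-2s}$. Recall that $K^2$ is the order of the total number of modes of the cavity in this range.

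\begin{theorem}\label{th:B}
For $K$ large and all $M\ge1$,
\[
   \int_\Ic\mathbb P\big(\Uc\cap\{\mathcal N(K,M)<cK^2\}\big)\,dn\ \le\ \frac CM+\frac1K .
\]
For almost every $n\in\Ic$, almost surely on $\Uc$, we have $\mathcal N(K,\log^2K)\ge cK^2$ for all large $K$, and there is a finite $M$ such that $\mathcal N(K,M)\ge cK^2$ along a sequence $K\to\infty$.
\end{theorem}

\begin{corollary}
Let $Q(K)$ be the largest quality factor of a resonance with $K\le\Re k\le2K$. For almost every $n\in\Ic$, almost surely on $\Uc$,
\[
   \lim_{K\to\infty}\frac{\log Q(K)}{\log K}=2s-2
   \qquad\text{and}\qquad 0<\limsup_{K\to\infty}\frac{Q(K)}{K^{2s-2}}<\infty .
\]
\end{corollary}

%=====================================================
\section{The reference cavity}\label{s:ref}

\subsection{Conventions}
Fix $1<n_1<\min\Ic$ and $n_2>\max\Ic$. Let $K$ be a large frequency and $h=1/K$. A \emph{band} is an interval $I\subset[0,\infty)$, and $\Pi_I$ is the projector on the angular modes $e^{i\ell\theta}$ with $h|\ell|\in I$. We also write $\Pi_{<a}$ and $\Pi_{\ge a}$.

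Constants are chosen in the following order: the thresholds of \S\ref{ss:sel}; a small $\rho_0>0$; the finitely many bands and cut-off functions used below; a small $\gamma>0$; and $\delta_0$. We write $o(1)$ for a quantity that is arbitrarily small when $\delta_0$ is small and $K$ is large. \emph{In an exponent, $C$ is an absolute constant}, and $s_0$ is much larger than all such constants. A quantity is \emph{negligible} if it is $O(K^{C-10s})$ relative to the norm of the data. We use the windows
\[
   \Sigma_p=\{z>0:\ |h\sqrt z-1|\le\rho_0/p\},\qquad p\ge4 .
\]

Write $f=f^\flat+f^\sharp$, where $f^\flat$ contains the harmonics $|\ell|\le\gamma K$. These two parts are independent. We work with realizations such that
\begin{equation}\label{e:reg}
   |f^\flat|_{r_0}\le\delta_0,\qquad |\hat f_\ell|\le|\ell|^{1-s}\quad\text{for }|\ell|\ge K^{1/2}.
\end{equation}
This discards from $\Uc$ an event of probability $O(e^{-cK})$, and implies $\|f^\sharp\|_{C^2}\le CK^{4-s}$. When we condition on $f^\flat$, we only impose the part of \eqref{e:reg} that concerns $f^\flat$.

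\subsection{The reference operator}
Let $R=1+3\rho_0$. We make the change of variable $r=\rho+\chi_0(\rho)f^\flat(\theta)$, where $\chi_0$ is supported in the collar $|\rho-1|<\rho_0$ and equals $1$ near $\rho=1$. Functions are multiplied by the square root of the Jacobian. Then $-\Delta$ becomes a real symmetric operator $P$, and $P+\Delta$ has coefficients of size $O(\delta_0)$ supported in the collar. Set
\[
  \Dd=\{\rho<1\},\quad \Ac=\{1<\rho<R\},\quad \Ac'=\{1<\rho<1+\rho_0\},\quad \Bc=\{\rho<R\},
\]
\[
  L=L(\lambda,\mu)=-P+\lambda\II_\Dd+\mu\II_\Ac,\qquad \ms=n^2\II_\Dd+\II_\Ac,\qquad L_z=-P+z\ms .
\]
Unless otherwise stated, $\mu=z=k^2\in\Sigma_4$ and $\lambda=n^2z$ with $n_1\le n\le n_2$. We denote by $\phi=\phi_u$ and $\psi$ the traces of $u$ and $\partial_\rho u$ on $\rho=1$, and by $\delta_\T$ the length measure on this circle. Let $(z_j,u_j)$ be the eigenpairs of $Pu=z\ms u$ with Dirichlet condition on $\partial\Bc$. The $u_j$ are real and orthonormal for $\int\ms u^2$, and $O(K^2)$ eigenvalues lie below $2K^2$.

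Problem \eqref{e:P} becomes $(L_z+zV)u=0$ in $\Bc$, with the outgoing condition $\partial_\rho u=\Lambda u$ on $\partial\Bc$. Here $V=\pm(n^2-1)$ between $\rho=1$ and $\rho=1+f^\sharp(\theta)$, so that
\begin{equation}\label{e:V}
  \|V\|_{H^1\to H^{-1}}\le K^{C-s},\qquad
  \|Vu-(n^2-1)f^\sharp\phi_u\delta_\T\|_{H^{-1}}\le K^{C-3s/2}\|u\|_{H^1}.
\end{equation}
The operator $\Lambda$ is the multiplier $\Lambda_\ell=k(H^+_\ell)'(kR)/H^+_\ell(kR)$. It is holomorphic in $\mu=k^2$, with $\Im\Lambda\ge0$, for $\Im\mu\ge0$. If $(\Re k)^2\in\Sigma_4$ and $|\Im k|\le K^{-10}$, the uniform asymptotics of Bessel functions \cite{Olv} show that it is holomorphic, that $|\Lambda_\ell|\le C(K+|\ell|)$, and that
\begin{equation}\label{e:H}
\begin{gathered}
  \Im\Lambda_\ell\ge cK\ \text{ if }|\ell|\le K/2,\qquad \Im\Lambda_\ell\ge c\ \text{ if }|\ell|\le R\Re k,\\
  |H^+_\ell(kR)|\le e^{-c|\ell|}\,|H^+_\ell(k(R-\rho_0))|\ \text{ if }|\ell|\ge R\Re k .
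\end{gathered}
\end{equation}

We shall use Rellich's identity in the following form. Let $\omega^2=\lambda$ in $\Dd$ and $\omega^2=\mu$ in $\Ac$. Multiply $Lu$ by $\rho^2\partial_\rho\bar u$ and integrate in $\theta$. This gives a quantity $\Ec(\rho)$ such that, with norms taken on the circle of radius $\rho$,
\begin{equation}\label{e:E}
\begin{gathered}
  \Ec=\rho^2\|\partial_\rho u\|^2-\|Du\|^2+\rho^2\omega^2\|u\|^2+e_1,\\
  \Ec'=2\rho\omega^2\|u\|^2+2\rho^2\Re\langle Lu,\partial_\rho u\rangle+e_2,\\
  \Ec(0)=0,\qquad \Ec(1^-)-\Ec(1^+)=(\lambda-\mu)\|\phi\|^2 .
\end{gathered}
\end{equation}
The errors $e_1,e_2$ vanish outside the collar and are $o(1)(\|u\|^2+\|\nabla u\|^2)$.

\begin{lemma}\label{l:band}
{\rm(i)} If the bands $I,I'$ have disjoint closures, then $\Pi_IP\Pi_{I'}:H^2\to L^2$ is negligible. For a smooth cut-off $\chi$, we have $\|[P,\chi(hD)]\|_{H^2\to L^2}=o(h)$.

{\rm(ii)} Let either $\mathcal O=\Bc$ and $\inf I\ge2n_2$, or $\mathcal O=\{1<\rho<R'\}$ and $\inf I\ge hkR'+c$. For $v=\Pi_Iv\in H^2\cap H^1_0(\mathcal O)$,
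\begin{equation}\label{e:ell}
   K\|v\|_{H^1}+\|v\|_{H^2}\le C\|Lv\| .
\end{equation}

{\rm(iii)} Up to negligible multiples of $\|u\|_{H^2}$, the following holds. In the first case, $\|\Pi_{\ge3n_2}u\|_{H^2}\le C\|Lu\|$ for $u\in H^2\cap H^1_0(\Bc)$. In the second case, for $I'\Subset I$ and $R''<R'$,
\[
   \|\Pi_{I'}u\|_{H^2(1<\rho<R'')}\le K^C\big(\|\Pi_ILu\|_{L^2(\mathcal O)}+\|\Pi_I\phi\|_{H^{3/2}}\big).
\]
\end{lemma}

\begin{proof}
Let $\tau=s\log K/(2\gamma K)$. Then $e^{\tau|\ell|}\le2$ for $|\ell|\le K/\log^2K$, and $e^{\tau|\ell|}\le K^{s/2}$ for $|\ell|\le\gamma K$. By \eqref{e:reg}, $f^\flat$ and its first three derivatives are $O(\delta_0)$ in the strip $|\Im\theta|\le\tau$. The coefficients of $P$ are therefore holomorphic and bounded there, and their Fourier coefficients are $O(e^{-\tau|\ell|})$. Since $e^{-\tau\eta K}=K^{-s\eta/(2\gamma)}$, the first part of (i) holds for small $\gamma$. The second part follows from $|\chi(h\ell)-\chi(h\ell')|\le Ch|\ell-\ell'|$.

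For $P=-\Delta$, estimate \eqref{e:ell} follows from coercivity, and it survives a small perturbation of the coefficients. To obtain (iii), subtract a lifting of $\Pi_I\phi$ in the second case, and apply \eqref{e:ell} with $10s$ nested cut-offs in $hD$ (and in $\rho$ in the second case). By (i), each commutator is bounded by $Ch$ times the $H^2$ norm of the next piece, up to a negligible term.
\end{proof}

\subsection{Cylindrical waves}\label{ss:fio}
We use semiclassical Fourier integral operators on $\T$ of the form
\begin{equation}\label{e:fio}
   \Op_S(a)c\,(\theta)=\sum_\ell a(\theta,h\ell;h)\,e^{iS(\theta,h\ell)/h}\,c_\ell e^{i\ell\theta}.
\end{equation}
We call such an operator \emph{almost diagonal} if $S$ is real, $a$ has an expansion in powers of $h$, and $S$ and the leading term of $a$ are $o(1)$-close to functions of $\xi$ alone, the second of which does not vanish. Only compact bands matter, and we extend the symbols so that they are constant for large $|\xi|$.

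We recall the standard calculus \cite{Zw}. These operators are uniformly bounded and invertible on $L^2(\T)$. Modulo $O(h^N)$, they move $h\ell$ by $o(1)$ only, and they are stable under products and inverses. Their canonical maps $(\theta+\partial_\xi S,\xi)\mapsto(\theta,\xi+\partial_\theta S)$ compose accordingly. All this rests on stationary phase. Hence the number of derivatives involved depends only on $N$, and not on the bands.

A \emph{Hankel wave} is the function $K^{1/2}\sum_{\ell,\pm}c^\pm_\ell H^\pm_\ell(\omega r)e^{i\ell\theta}$, written in the new variables. It solves $Lu=0$ on the relevant side of $\rho=1$. A \emph{Bessel wave} is $\mathcal Jc=K^{1/2}\sum_\ell c_\ell J_\ell(nkr)e^{i\ell\theta}$ in $\Dd$. We use these waves for $1-\rho_0\le\rho\le1$ with bands $I\Subset[0,hnk(1-\rho_0))$, and for $1\le\rho\le R$ with bands $I\subset[0,\frac34]$. The \emph{Cauchy data} of a function on a circle $\rho=\rho_1$ are its trace and $h$ times its conormal derivative.

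\begin{lemma}\label{l:wave}
Let $I'\Subset I$ be such bands.

{\rm(i)} A wave with coefficients in $I'$ has Cauchy data of norm $O(\|c\|)$. Its component outside $I$ is negligible, together with two derivatives.

{\rm(ii)} Any Cauchy data $U=\Pi_{I'}U$ on $\rho=\rho_1$ coincide, up to a negligible error, with those of a Hankel wave with coefficients in $I$ and $\|c\|\le C\|U\|$.
\end{lemma}

\begin{proof}
By Debye's expansion \cite{Olv}, the traces of the two components are given by almost diagonal operators $F_\pm$. Their phases are $\pm S_0(r(\rho_1,\theta),\xi)$, where
\[
   S_0(r,\xi)=\sqrt{(h\omega r)^2-\xi^2}-\xi\arccos\frac{\xi}{h\omega r}.
\]
Modulo $O(h)$, the second Cauchy datum is $N_\pm F_\pm$, where $N_\pm$ is pseudodifferential with symbol close to $\pm i\partial_rS_0$. This gives the bound in (i).

In the strip $|\Im\theta|\le\tau$ we have $|\Im r|\le C\delta_0\tau$. Bessel's equation and Gronwall's lemma give $|H^\pm_\ell(\omega r)|\le Ce^{C\delta_0K\tau}$ there. Fourier coefficients at distance $m\ge\eta K$ from $\ell$ are thus $O(e^{-\tau m/2})$, and (i) follows.

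The matrix $\left(\begin{smallmatrix}1&1\\N_+&N_-\end{smallmatrix}\right)$ is elliptic. So $U$ can be matched with an error $O(h)\|U\|$, using coefficients in a slightly larger band. By (i), this error lies in a slightly larger band again, up to a negligible term. Repeating the step $10s$ times proves (ii).
\end{proof}

%=====================================================
\section{Lower bound for all the widths}\label{s:low}

\subsection{Statements}
\begin{definition}
A real $v\in H^2\cap H^1_0(\Bc)$ is \emph{confined at} $z$ if
\[
   \textstyle\int\ms v^2=1,\qquad \|L_zv\|+\|\partial_\rho v\|_{L^2(\partial\Bc)}\le K^{-50}.
\]
For $z_j\in\Sigma_6$, let $E_j$ be the real span of the $u_i$ with $|z_i-z_j|\le K^{-0.8s}$. Let $E_j^*$ be the set of elements of $E_j$ that are confined at $z_j$.
\end{definition}

These sets depend on $f^\flat$ only. For $v\in E_j$, consider the linear form
\[
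   X_j(v):\ c\longmapsto\int_\T f^\sharp\,\phi_v\,\phi_{\mathcal Jc}\,d\theta ,
\]
where $\mathcal Jc$ runs over the real Bessel waves at $z=z_j$ with $|\ell|\le K/10$.

\begin{lemma}\label{l:gold}
If $k$ is a resonance with $(\Re k)^2\in\Sigma_8$ and $|\Im k|\le K^{3-2s}$, then there are $j$ and $v\in E_j^*$ such that
\[
   \|X_j(v)\|\le CK^{-1}|\Im k|^{1/2}+K^{-s-1}.
\]
\end{lemma}

The function $v$ depends on $f^\sharp$, so we need a lower bound for $\|X_j(v)\|$ that is uniform on $E_j^*$. The next two lemmas show that each $v$ is sensitive to many more random variables than the dimension of $E_j$.

\begin{lemma}\label{l:spread}
The trace $\phi$ of a confined function satisfies
\[
   c\le\|\phi\|\le C,\qquad \|\phi-\Pi_{[1/2,\,3n_2]}\phi\|_{L^\infty}\le K^{-30},\qquad \int_\T\min(\phi^2,K^{0.6})\,d\theta\ge c .
\]
\end{lemma}

\begin{lemma}\label{l:clus}
Outside an event of probability at most $K^{-1}$, we have $\dim E_j\le K^{1/3}$ whenever $E^*_j\neq\emptyset$.
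\end{lemma}

\subsection{Proofs}
\begin{proof}[Proof of Lemma \ref{l:gold}]
Let $u$ be a resonant mode of norm $1$ in $\Bc$, with $\|\Re u\|\ge\frac12$. Green's formula gives $\Im\langle\Lambda u,u\rangle\le CK|\Im k|$. By \eqref{e:H}, the Cauchy data of $u$ on $\partial\Bc$ are $O(K^{C-s})$ in $H^2(\T)$. Their modes $|\ell|\le K/2$ have norm at most $C|\Im k|^{1/2}+e^{-cK}$.

Let $z=(\Re k)^2$, and let $\mathcal Jc$ be a real Bessel wave at $z$ with $|\ell|\le K/10$ and $\|c\|=1$. By Lemma \ref{l:wave}, it extends to $\Ac$ by a Hankel wave with $|\ell|\le K/2$, with bounded coefficients and negligible jumps. Apply Green's formula to $u$ and to this extension $e$. We get
\[
   K^2\Big|\int_\Bc Vue\Big|\le CK|\Im k|^{1/2}+K^{C-2s}.
\]
By \eqref{e:V}, $|\int f^\sharp\phi_u\phi_{\mathcal Jc}|\le CK^{-1}|\Im k|^{1/2}+K^{C-3s/2}$. The same bound follows for $\Re u$.

Subtract from $\Re u$ a lifting of its trace on $\partial\Bc$. The result $w\in H^1_0(\Bc)$ satisfies $\|L_zw\|_{H^{-1}}\le K^{C-s}$. Hence some $z_j$ is within $K^{C-s}$ of $z$, and $w$ is within $K^{C-0.2s}$ of $E_j$ in $H^1$. Let $v$ be its normalized projection on $E_j$. Both $v$ and $w$ are $O(K^C)$ in $H^2$, so interpolation gives $\|\partial_\rho v\|_{L^2(\partial\Bc)}\le K^{C-s/20}$. Thus $v\in E_j^*$. Replacing $(\Re u,z)$ by $(v,z_j)$ costs a bounded factor and an error $K^{C-1.2s}$.
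\end{proof}

\begin{proof}[Proof of Lemma \ref{l:spread}]
Integrating \eqref{e:E} over $(0,R)$ gives $(\lambda-\mu)\|\phi\|^2=2z+o(K^2)$, which is the first claim. The modes above $3n_2K$ are controlled by Lemma \ref{l:band}(iii). For the modes below $K/2$, apply Green's formula in $\Ac$ to $v$ and to the waves of Lemma \ref{l:wave}(ii). This proves the second claim. Then \eqref{e:E} on $(0,1)$ gives $\|\psi\|\le CK$.

Next we describe the exterior. Let $q(\xi)=(\xi^2-1)_+^{1/2}$. We claim that
\begin{equation}\label{e:ext}
   \|k^{-1}\psi+q(D/k)\phi\|=o(1).
\end{equation}
Fix a small $\eta>0$. Let $\chi=\chi(D/k)$, where $\chi(\xi)=1$ for $|\xi|\le1+\eta$ and $\chi(\xi)=0$ for $|\xi|\ge1+2\eta$. By Lemma \ref{l:band}(i), $\|L\chi v\|=o(K)$. So \eqref{e:E} for $\chi v$ on $(1,R)$ gives $\Ec(1^+)\le o(K^2)$, whence $\|\chi\psi\|^2\le(C\eta+o(1))K^2$. We also have $\|q\chi\phi\|^2\le C\eta$.

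For the remaining modes, let $v'=\Pi_{<4n_2}(1-\chi)v$ and $v''=e^{-(\rho-1)kq(D/k)}\phi_{v'}$. In $\Ac$ we have $\|Lv'\|=O(K)$ and $\|Lv''\|=o(K^{3/2})$. Apply \eqref{e:ell} to $v'-v''$, cut off to a thin annulus $1<\rho<R'$. The trace inequality then shows that $\partial_\rho(v'-v'')$ is $o(K)$ on $\rho=1$. Since $\eta$ is arbitrary, \eqref{e:ext} follows.

The interior is described by Lemma \ref{l:layer}. Together with \eqref{e:ext}, it gives
\[
   p(D/k)\phi=\big(A_2-A_1q(D/k)\big)\phi+o(1),\qquad p(\xi)=i\sqrt{n^2-\xi^2}-q(\xi).
\]
Here $|p|\ge\sqrt{n^2-1}$. Approximate $1/p$ uniformly by a function in $C_0^\infty$, and do the same for $q$ on the frequencies of $\phi$. Such multipliers are bounded on $L^1$ and $L^\infty$. We obtain an operator $A$ with
\[
   \|\phi-A\phi\|\le\tfrac14\|\phi\|,\qquad \|A\|_{L^2\to L^2}\le C,\qquad\|A\|_{L^1\to L^\infty}\le CK^{1/2}.
\]
The set $Z=\{\phi^2>K^{0.6}\}$ has measure $O(K^{-0.6})$, so $\|\II_ZA\II_Z\|\le CK^{-0.1}$. Hence $\|\II_Z\phi\|\le\frac12\|\phi\|+C\|\II_{\T\setminus Z}\phi\|$. This proves the last claim.
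\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clus}]
Let $p$ be $\cos\ell\theta$ or $\sin\ell\theta$ with $\ell\le K^{0.7}$. Vary its coefficient $t$ in $f^\flat$, in the interval where $\|f^\flat\|_\infty\le\rho_0$. In the original variables, the numbers $1/z_i$ are the eigenvalues of the form $\mathfrak b_t(v)=\int\ms v^2$ relative to $\int|\nabla v|^2$. Moreover,
\[
   \mathfrak b_{t+\eta}(v)=\mathfrak b_t(v)+\eta(n^2-1)\int_\T p\,\phi_v^2+O(\eta^2\|v\|_{C^1}^2).
\]
For $i\le CK^2$, the sum $S_i(t)=1/z_1+\dots+1/z_i$ is the maximal trace of $\mathfrak b_t$ on $i$-dimensional subspaces. The first $i$ eigenfunctions are $O(K^C)$ in $C^1$. Hence, for some $M=K^C$, the function $S_i+Mt^2$ is convex with Lipschitz constant $K^C$. Its second difference $\Delta_i(t)$ with step $\eta=K^{-0.75s}$ is nonnegative, and $\int\Delta_i\,dt\le K^C\eta^2$.

The density of $t$ is at most $C\ve^{-1}K^{0.7s}$. By Markov's inequality, outside an event of probability $K^{-1}$, we have $\Delta_i\le K^{C+0.7s}\eta^2$ for all $i$ and $p$.

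Let $i$ be the smallest index occurring in $E_j$, and let $v_\pm\in E_j$ be normalized. Use the span of $u_1,\dots,u_{i-1},v_\pm$ as a trial space at $t\pm\eta$. This gives
\begin{equation}\label{e:same}
   \Big|\int_\T p\,(\phi_{v_+}^2-\phi_{v_-}^2)\Big|\le K^C\big(\Delta_i+\eta^2+K^{-0.8s}\big)/\eta\le K^{C-s/20}.
\end{equation}
By linearity, \eqref{e:same} also holds when $p$ is the periodization of $K^{0.7}\beta(K^{0.7}(\theta-\theta_0))$. Here $\beta\ge0$ is a fixed Schwartz function of integral $1$, with Fourier transform supported in $[-1,1]$.

Take $v_+\in E_j^*$. By Lemma \ref{l:spread}, we can choose $\theta_0$ so that $\int p\,\phi_{v_+}^2\ge c$. If $\dim E_j>K^{1/3}$, choose $v_-$ so that $\Pi_{<3n_2}\phi_{v_-}$ vanishes to order $\lfloor K^{1/3}\rfloor$ at $\theta_0$. By Taylor's formula and Bernstein's inequality, this polynomial is $O(K^{-\infty})$ for $|\theta-\theta_0|\le K^{-0.69}$. Elsewhere $p=O(K^{-\infty})$. The higher modes of $\phi_{v_-}$ are $O(K^{-30})$ by Lemma \ref{l:band}(iii). So $\int p\,\phi_{v_-}^2\to0$, which contradicts \eqref{e:same}.
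\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Condition on an $f^\flat$ for which the conclusion of Lemma \ref{l:clus} holds, and fix $v\in E_j^*$. The vector $X_j(v)$ is Gaussian, with mean $O(K^{-\infty})$. By Lemmas \ref{l:wave} and \ref{l:spread}, the product $\phi_v\phi_{\mathcal Jc}$ has frequencies in $[K/3,4n_2K]$, up to an error $O(K^{-20})\|c\|$. The covariance of $X_j(v)$ therefore dominates $c\ve^2K^{-2s}(T-K^{-10})$, where
\[
   \langle Tc,c\rangle=\int_\T\min(\phi_v^2,K^{0.6})\,\phi_{\mathcal Jc}^2\,d\theta .
\]
We have $\|T\|\le CK^{0.6}$. Debye's expansion gives $J_\ell^2(nkr)+J_{\ell+1}^2(nkr)\ge c/K$ in our range, so Lemma \ref{l:spread} gives $\operatorname{tr}T\ge cK$.

For a standard Gaussian $\xi$ and $0\le t\le1$ we have $\mathbb Ee^{-t\xi^2}\le e^{-t/2}$. For independent copies and $t_i\ge0$, it follows that
\[
   \mathbb P\Big(\sum t_i\xi_i^2\le\tfrac14\sum t_i\Big)\le\exp\Big(-\frac{\sum t_i}{4\max t_i}\Big).
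\]
Consequently $\|X_j(v)\|\ge c\ve K^{1/2-s}$, except with probability $\exp(-cK^{0.4})$.

The set $E_j^*$ contains a $K^{-20}$-net with at most $\exp(CK^{1/3}\log K)$ points, and there are $O(K^2)$ indices $j$. Also $X_j$ has norm at most $K^{10-s}$ on $E_j$. So, with a smaller $c$, the lower bound holds for all $j$ and all $v\in E_j^*$, except with probability $K^{-1}$. Lemma \ref{l:gold} then gives $|\Im k|\ge c\ve^2K^{3-2s}$ for every resonance with $(\Re k)^2\in\Sigma_8$. Let $K$ run through a geometric sequence whose windows cover a half-line. The Borel--Cantelli lemma ends the proof. \qed

%=====================================================
\section{Barriers in angular frequency}\label{s:bar}

\subsection{Statements}
Let $a_*=(1+n_1)/2$. The bands of this section lie in $[1+4\rho_0,a_*]$, where rays are totally reflected and do not graze the boundary. Let $N$ be a large absolute constant. It determines $r_0$, and the exponents $C$ in this section do not depend on it.

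\begin{lemma}\label{l:cut}
Let $I=[a,b)$ and let $w\in H^2(\Bc)$ satisfy $\Pi_ILw=0$. There is $w_1\in H^2(\Bc)$ such that
\[
   \Pi_{<a}w_1=0,\qquad\Pi_{\ge b}w_1=\Pi_{\ge b}w,\qquad\|Lw_1-\Pi_{\ge b}Lw\|\le K^{-N}\|w\|_{H^2}.
\]
Near $\partial\Bc$ we have $w_1=\Pi_{\ge b'}w$ for some $b'\in I$.
\end{lemma}

Define the absorber $W_b=K^2\II_{\Ac'}\Pi_{\ge b}$ and the resolvent $G_b=-(L+iW_b)^{-1}$. We impose on $\partial\Bc$ either the Dirichlet or the outgoing condition, and write $G_b^{\rm Dir}$ or $G_b^{\rm out}$ when it matters. One invariant circle gains only a fixed power of $K$, but the gains multiply.

\begin{proposition}\label{p:bar}
If $a<b$ and $\|G_b\|_{L^2\to L^2}\le2K^{10}$, then $\Pi_{<a}G_b\Pi_{\ge b}:L^2\to H^2$ is negligible.
\end{proposition}

\subsection{Proofs}
\begin{proof}[Proof of Lemma \ref{l:cut}]
Positive and negative $\ell$ are treated separately, in the same way. In this proof, $\approx$ means equality up to $O(K^{-N'}\|w\|_{H^2})$, with $N'$ sufficiently larger than $N$. The band $I$ is shrunk finitely many times.

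\emph{Interior.} For $\rho<1-\rho_0$, the equation gives $\Pi_Iw=\mathcal Jc$ with $\|c\|\le K^C\|w\|$. Apply Green's formula on $1-\rho_0<\rho<\rho_1$ to $w-\mathcal Jc$ and to the waves of Lemma \ref{l:wave}(ii). It shows that, on a smaller band, the Cauchy data of $w-\mathcal Jc$ are negligible for every $\rho_1\le1$. By the equation and Lemma \ref{l:band}(i), $w\approx\mathcal Jc$ in $H^2(\Dd)$ on a smaller band.

\emph{Exterior.} Put $t=K(\rho-1)$. We extend a trace $\sum\hat\phi_\ell e^{i\ell\theta}$ by the boundary layer
\[
   \sum_\ell\hat\phi_\ell e^{i\ell\theta}\,e^{-tq_0(\theta,h\ell)}\Big(1+\sum_{1\le j\le N'+C}h^jp_j(\theta,h\ell,t)\Big),
\]
cut off to $\rho<1+2\rho_0$. Here $e^{-tq_0}$ is the decaying solution of the principal equation frozen at $\rho=1$, so that $q_0=(\xi^2-h^2k^2)^{1/2}+o(1)$. The $p_j$ are polynomials in $t$ vanishing at $t=0$. They are found successively from constant coefficient equations in $t$, so that the residual is $\approx0$.

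Let $\Wc c$ be the Bessel wave $\mathcal Jc$ extended in this way. By Lemma \ref{l:band}(iii), $w\approx\Wc c$ in $H^2(\Ac')$ on a smaller band. The jump of $h\partial_\rho\Wc c$ across $\rho=1$ is $\approx(B_++B_-)c$, where $B_\pm$ comes from $H^\pm_\ell$. These operators are almost diagonal, since their leading amplitudes contain the nonzero factor $q_0\pm i\partial_rS_0$. As $w$ has no jump, $(1+U)c\approx0$ on a band, where $U=B_+^{-1}B_-$.

\emph{Cutting.} The canonical map of $U$ is close to $(\theta,\xi)\mapsto(\theta-2\arccos(\xi/hnk),\xi)$, which is a twist map. Lemma \ref{l:kam} gives an operator $Q$ that commutes with $U$, equals $1$ above a small central band, and equals $0$ below it, all up to errors $\approx0$. Hence $(1+U)Qc\approx0$ on a neighborhood of a band $I^*\subset I$ whose interior contains the central band.

Define $w_1$ as $w$ on the frequencies above $I^*$, as $\Wc Qc$ on $I^*$, and as $0$ below $I^*$. The jump of $\partial_\rho w_1$ is $\approx0$, and we remove it by a lifting with frequencies in $I^*$. In the collar, the adjacent definitions agree near each end of $I^*$ up to errors $\approx0$. Outside the collar, $P$ commutes with all the $\Pi_I$. The estimate for $Lw_1$ now follows from Lemma \ref{l:band}(i).
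\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bar}]
Elliptic regularity gives $\|G_b\|_{L^2\to H^2}\le K^C$. For $a\le a'<b'\le b$, let $\Gamma(a',b')$ be the norm of $\Pi_{<a'}G_b\Pi_{\ge b'}:L^2\to H^2$.

Apply Lemma \ref{l:cut} on $[a',b')$ to $w=G_b\Pi_{\ge b'}g$. The function $w-w_1$ satisfies the boundary condition, and $\|(L+iW_b)(w-w_1)\|\le K^{C-N}\|g\|$. Thus $\Gamma(a',b')\le K^{C-N}\le K^{-1}$.

Now let $a'+\eta<x<b'-\eta$. We have $[G_b,\Pi_{\ge x}]=G_b[\Pi_{\ge x},P]G_b$. By Lemma \ref{l:band}(i), the last commutator acts within the band $[x-\eta,x+\eta)$, up to a negligible error. Therefore
\[
   \Gamma(a',b')\le C\,\Gamma(a',x-\eta)\,\Gamma(x+\eta,b')+K^{C-10s}.
\]
It remains to use this inequality for $10s$ separated sub-bands of $[a,b]$.
\end{proof}

%=====================================================
\section{Averaging over the optical index}\label{s:av}

\subsection{Statement}
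We must control $G_b$ at the eigenvalues of trapped modes, and not merely at most frequencies. Modes close to the critical angle have much longer tails in the air than well trapped modes. When $n$ varies, the levels of these two families therefore cross transversally.

For $a>1$, let $(z_i^a,u_i^a)$ be the Dirichlet eigenpairs of $\Pi_{\ge a}Pu=z\ms u$ on the range of $\Pi_{\ge a}$, orthonormal for $\int\ms|u|^2$. They depend on $n$. Let $G_b^\epsilon=-(L+iW_b+i\epsilon)^{-1}$, and introduce the dual norms
\[
   \tn u^2=\|u\|_\Dd^2+K\|u\|_\Ac^2,\qquad \tn g_*^2=\|g\|_\Dd^2+K^{-1}\|g\|_\Ac^2 .
\]

\begin{proposition}\label{p:av}
For each $a>1$ there is $b=b(a)\in(1,a)$ such that the following holds if $10\rho_0\le b-1$. For both boundary conditions, for $0<\epsilon\le1$, and for $g,g'\in L^2(\Bc)$ independent of $n$,
\begin{equation}\label{e:bil}
   \int_\Ic\ \sum_{z_i^a\in\Sigma_8}|\langle g,u_i^a\rangle|^2\ \Im\langle G_b^\epsilon(z_i^a)g',g'\rangle\,dn\le C\,\tn g_*^2\,\tn{g'}_*^2 .
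\end{equation}
Moreover, for $n$ outside a set of measure $O(K^{-2})$, we have $\|G_b(z_i^a)\|\le K^{10}$ for all $z_i^a\in\Sigma_8$.
\end{proposition}

\subsection{Proof: Distribution of mass}
In the next lemma $(\lambda,\mu)$ is real, and the constants do not depend on $\rho_0$.

\begin{lemma}\label{l:mass}
{\rm(i)} Let $10\rho_0\le a-1$. If $u=\Pi_{\ge a}u\in H^2\cap H_0^1(\Bc)$, then
\[
   \tn u^2\le C_a\big(\|u\|^2_\Dd+h^2\tn{\Pi_{\ge a}Lu}_*^2\big).
\]
{\rm(ii)} For each $\eta>0$ and all $b>1$ close enough to $1$, if $10\rho_0\le b-1$ and $u\in H^2(\Bc)$, then
\[
   \|u\|_\Dd^2\le\eta\tn u^2+C_\eta\big(K\|\Pi_{\ge b}u\|_{\Ac'}^2+h^2\tn{Lu}_*^2\big).
\]
\end{lemma}

\begin{proof}
Take $a=0$ in case (ii). Put $g=\Pi_{\ge a}Lu$, $Z=h\tn g_*$ and $Y=\tn u+Z$. All the multipliers below commute with $\Pi_{\ge a}$, so only $g$ enters the estimates.

Testing against a radial cut-off of $u$ gives $\|\nabla u\|\le CKY$ away from $\partial\Bc$. Let $v=\chi(\rho)D\chi_1(hD)u$, where $\chi$ is a radial cut-off, $\chi_1=0$ for $|\xi|\le2n_2$, and $\chi_1=1$ for $|\xi|\ge3n_2$. The form of $-L$ is coercive on $v$, and the commutators of $D\chi_1(hD)$ with the coefficients of $P$ are bounded. Hence $\|\nabla v\|\le CK^{3/2}Y$. Since $\|v\|\le Ch\|\nabla v\|$, the trace inequality gives $h\|D\phi\|\le C(\|\phi\|+Y)$. By \eqref{e:E} on $(0,1)$, the same bound holds for $h\|\psi\|$.

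Let $X^2=h\|\chi\nabla u\|_\Ac^2$. Green's formula in $\Ac$ gives $X^2\le C(Y^2+\|\phi\|^2)$, and the trace inequality in $\Ac$ gives $\|\phi\|^2\le CY(X+Y)$. Therefore
\begin{equation}\label{e:Y}
   X+\|\phi\|+h\|D\phi\|+h\|\psi\|\le CY .
\end{equation}
Integrating \eqref{e:E} on both sides of $\rho=1$, with a radial cut-off in $\Ac$, we now find
\begin{equation}\label{e:Rel}
   h^2\,\big|\,2\lambda\|u\|_\Dd^2-(\lambda-\mu)\|\phi\|^2\big|\le o(1)Y^2+CZY .
\end{equation}

In case (i), the form of $-L$ is coercive in $\Ac$. Green's formula and \eqref{e:Y} give $K\|u\|_\Ac^2\le C_a(\|\phi\|+Z)Y$. We bound $\|\phi\|$ by \eqref{e:Rel} and conclude with Young's inequality.

In case (ii), the bounds above and the equation give $\|u\|_{H^2(\Ac')}\le CK^{3/2}Y$. For $0<t<T$, let $y(t)=\Pi_{<b}u(1+ht,\cdot)$. It satisfies
\[
   y''+(1-h^2D^2)_+\,y=F,\qquad\|F\|_{L^2((0,T)\times\T)}\le C\big(b-1+o(1)\big)Y+CZ .
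\]
Every solution of $y''+\omega^2y=0$ with $\omega$ real obeys $|y(0)|^2\le CT^{-1}\int_0^T|y|^2$. By Duhamel's formula,
\[
   \|\Pi_{<b}\phi\|^2\le CT^{-1}Y^2+C_T\|F\|^2 .
\]
The trace inequality gives $\|\Pi_{\ge b}\phi\|^2\le CK^{1/2}\|\Pi_{\ge b}u\|_{\Ac'}Y$. Insert both bounds in \eqref{e:Rel}. Then choose $T$ large, and $b-1$ small.
\end{proof}

\subsection{Proof: Shift of contours}
Write $p=(\lambda,\mu)$, and let $R_a(p)=-(\Pi_{\ge a}L\Pi_{\ge a})^{-1}$ with Dirichlet condition. Consider the directions
\[
   v_+=(K,K^2),\qquad v_-=(-\beta K,K^2),\qquad\beta=4C_a .
\]
Choose $b$ from Lemma \ref{l:mass}(ii) with $\eta=1/(4+4\beta)$. We claim that there is $t_0>0$ such that, for real $p$, for $0<t\le t_0$ and for small $\epsilon'>0$, the operators
\begin{equation}\label{e:res}
   R_a\big((1\pm i\epsilon')(p+itv_\pm)\big)\quad\text{and}\quad G_b^\epsilon(p+itv_\pm)
\end{equation}
have norm at most $C/(tK)$ from $\tn\cdot_*$ to $\tn\cdot$.

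The operators to be inverted are Fredholm of index zero, so a priori estimates suffice. For the sign $+$, the imaginary part of the quadratic form is at least $tK\tn u^2$. For the sign $-$, the shift contributes to it the term
\[   tK\big(K\|u\|_\Ac^2-\beta\|u\|_\Dd^2\big)=tK\big(\tn u^2-(1+\beta)\|u\|_\Dd^2\big).
\]
Let $g$ be the right hand side. We apply Lemma \ref{l:mass} at the point $p$, moving all other terms to the right. The shift and the regularizations add $(Ct_0+o(1))\tn u$ to $h\tn{Lu}_*$, and this is absorbed. The absorber adds $K^{1/2}\|\Pi_{\ge b}u\|_{\Ac'}$.

For $R_a$, part (i) bounds the displayed term above by $-tK\tn u^2+Cth\tn g_*^2$. The contribution of $\epsilon'$ is negative as well. For $G_b^\epsilon$, part (ii) bounds it below by
\[
   \tfrac12tK\tn u^2-Ct\langle W_bu,u\rangle-Cth\tn g_*^2 .
\]
Here the absorber dominates the middle term, and the contributions of $\epsilon$ and $\Lambda$ are nonnegative. In both cases $ctK\tn u^2\le\tn g_*\tn u+Cth\tn g_*^2$, which proves the claim.

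Let $F_\pm(p)=\langle R_a((1\pm i\epsilon')p)g,g\rangle$ and $F(p)=\langle G_b^\epsilon(p)g',g'\rangle$. Choose a fixed $\varphi\ge0$ in $C_0^\infty$ such that $\varphi(h^2p)$ is supported in our range of parameters and equals $1$ for $n\in\Ic$, $z\in\Sigma_8$. Set
\[
   I_\pm(t)=\int\varphi(h^2p)\,(F_\pm F)(p+itv_\pm)\,dp .
\]
By holomorphy, derivatives in $t$ can be transferred to $\varphi$. So the claim gives
\[
   |I_\pm^{(j)}(t)|\le Ct^{-2}K^2\tn g_*^2\tn{g'}_*^2,\qquad 0\le j\le3 .
\]
In Taylor's formula from $t_0$ to $0$, the remainder is $-\frac12\int_0^{t_0}t^2I'''_\pm\,dt$. We deduce that $|I_\pm(0)|\le CK^2\tn g_*^2\tn{g'}_*^2$.

For real $p$ we have $F_-=\overline{F_+}$, hence $2\Im F_+\Im F=\Re(F_-F-F_+F)$. Also $\Im F\ge0$, $dp=2nz\,dn\,dz$, and
\[
   \Im F_+=\sum_i|\langle g,u_i^a\rangle|^2\frac{\epsilon'z}{(z_i^a-z)^2+(\epsilon'z)^2}.
\]
Letting $\epsilon'\to0$, we obtain \eqref{e:bil} from Fatou's lemma.

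For the last assertion, take $\epsilon=K^{-10}$. Let $g_m$, $m\le CK^2$, be the first normalized Neumann eigenfunctions of $\Bc$. If $\|u\|\asymp1$ and $\|u\|_{H^1}=O(K)$, then $|\langle u,g_m\rangle|\ge c/K$ for some $m$. This applies to $u_i^a$. If the asserted bound fails at $z_i^a$, it also applies to a unit vector $u$ with $\|(L+iW_b)u\|\le\epsilon$. For the corresponding $m$,
\[
   \Im\langle G_b^\epsilon g_m,g_m\rangle\ge\epsilon\|(G_b^\epsilon)^*g_m\|^2\ge cK^{-2}\epsilon^{-1}.
\]
Summing \eqref{e:bil} over the $O(K^4)$ pairs $(g_m,g_{m'})$ shows that these values of $n$ have measure $O(K^8\epsilon)$. \qed

%=====================================================
\section{From trapped modes to true resonances}\label{s:up}

\subsection{Selection of trapped modes}\label{ss:sel}
Define the thresholds
\[
   a_0=\frac{1+a_*}2,\quad b_1=b(a_0),\quad a_1=\frac{1+b_1}2,\quad b_2=b(a_1),\quad a_2=\frac{1+b_2}2,
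\]
and take $10\rho_0\le b_2-1$, with $\rho_0$ also small in terms of $n_1$. Condition on $f^\flat$. Discard the values of $n$ that are exceptional in Proposition \ref{p:av} for $a_0$ or $a_1$.

Partition the $z_j$ into \emph{clusters}, by cutting at every gap larger than $K^{-N}$. The clusters we use have diameter $O(K^{2-N})$. A cluster is \emph{trapped} if it contains some $z_j\in\Sigma_{16}$ with $\|\Pi_{\ge a_*}u_j\|\ge c_0$, where $c_0$ is a small constant.

\begin{lemma}\label{l:trap}
The trapped clusters contain at least $cK^2$ eigenvalues. For every $z_j$ in a trapped cluster, $\Pi_{<a_1}u_j$ is negligible in $H^2(\Bc)$, and $u_j$ is negligible in $H^2(\rho>1+2\rho_0)$. Moreover, $\|G_{b_2}^{\rm out}(z)\|\le2K^{10}$ for real $z$ within $K^{3-N}$ of the cluster.
\end{lemma}

\begin{proof}
Consider the separated Dirichlet eigenfunctions $v$ of the disk $\rho<1-\rho_0$, with $h\ell\ge a_*$ and eigenvalue $n^2z'$, $z'\in\Sigma_{32}$. There are at least $cK^2$ of them, because the zeros of $J_\ell$ beyond $(1+c)\ell$ have bounded spacing. Normalize them and extend them by zero.

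Then $L_{z'}v$ is a layer whose density has norm $O(K)$, so $|\langle L_{z'}v,w\rangle|\le CK\|w\|^{1/2}\|w\|_{H^1}^{1/2}$. Take
\[
   w=\sum_{z_j\notin\Sigma_{16}}\frac{\langle\ms v,u_j\rangle}{z'-z_j}\,u_j .
\]
We find that $v$ has spectral mass $O(K^{-1/2})$ outside $\Sigma_{16}$. By Bessel's inequality, $\sum_{z_j\in\Sigma_{16}}\|\Pi_{\ge a_*}u_j\|^2\ge cK^2$. This sum has $O(K^2)$ terms, and the first claim follows.

If $\|\Pi_{\ge a_*}u_j\|\ge c_0$, Lemma \ref{l:cut} on $[a_0,a_*)$ turns $u_j$ into a quasi-mode in the range of $\Pi_{\ge a_0}$. So the whole cluster is within $K^{C-N}$ of some $z_i^{a_0}$, and $\|G_{b_1}^{\rm Dir}\|\le2K^{10}$ on it. Each eigenfunction of the cluster satisfies $u=-iG_{b_1}^{\rm Dir}W_{b_1}u$. By Proposition \ref{p:bar}, $\Pi_{<a_1}u$ is negligible. The other modes decay exponentially beyond $\rho=1+\rho_0$. Finally $\Pi_{\ge a_1}u$ is a quasi-mode, so its eigenvalue is negligibly close to some $z_i^{a_1}$. This gives the bound on $G_{b_2}^{\rm out}$.
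\end{proof}

Fix a trapped cluster and a point $z_*$ in it, and let $E$ be the complex span of its eigenfunctions. Write $G=G_{b_2}^{\rm out}$ and $W=W_{b_2}$. Proposition \ref{p:bar} and \eqref{e:H} give the following fact.
\begin{equation}\label{e:dark}
\begin{minipage}{0.85\linewidth}
If $g=\Pi_{\ge b_2}g$ is supported in $\rho\le1+2\rho_0$, then the Cauchy data of $Gg$ on $\partial\Bc$ are negligible.
\end{minipage}
\end{equation}
This applies to $g=Ww$. By Lemma \ref{l:trap}, the conclusion also holds for $g\in\ms E$.

Define the radiated field by $\Fc g=(R\Im\Lambda)^{1/2}(Gg)|_{\partial\Bc}$ at $z=z_*$. Then $\|\Fc g\|^2\le\Im\langle Gg,g\rangle$, and $\|\Fc g\|\le K^C\|g\|_{H^{-1}}$.

\subsection{The golden rule for a cluster}
\begin{lemma}\label{l:sum}
There are $\dim E$ resonances $k_i$ whose squares lie within $K^{-s/2}$ of the cluster, and
\[
   \sum_i|\Im k_i|\le CK^3\sum_{u_j\in E}\|\Fc(f^\sharp\phi_{u_j}\delta_\T)\|^2+K^{-2s}.
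\]
\end{lemma}

\begin{proof}
Here $C'$ denotes exponents that may depend on $N$. Consider on $H^1(\Bc)$ the form of $L_z$ with the outgoing condition. Decompose $H^1=E\oplus E^\perp$, orthogonally for the weight $\ms$. By Lemma \ref{l:trap}, the off-diagonal blocks are negligible.

We first invert the block on $E^\perp$. Let $z$ be real and within $\frac12K^{-N}$ of the convex hull of the cluster. Suppose that $w\in E^\perp$ is outgoing and that $L_zw=g+\ms e$, with $g\in L^2$ and $e\in E$. Testing against $E$ gives $\|e\|\le C\|g\|$, up to a negligible multiple of $\|w\|_{H^1}$. We have $w=-G(g+\ms e+iWw)$. By \eqref{e:dark}, the trace of $w$ on $\partial\Bc$ is bounded by $K^C\|g\|$, up to a similar error. Subtract a lifting of this trace, and use the gap between the cluster and the other $z_j$. This gives $\|w\|_{H^1}\le K^{C'}\|g\|$.

By G\aa rding's inequality, the bound extends to $g\in H^{-1}$. By Neumann series, it persists in a complex neighborhood of width $K^{-C'}$, and after adding $zV$.

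The squares of the resonances in that neighborhood are therefore the zeros of the determinant of the Schur complement on $E$, with multiplicity \cite[App.~C]{DZ}. Equip $E$ with the scalar product $\int(\ms+V)u\bar v$. By \eqref{e:V}, the Schur complement has the form
\[
   z-A+B(z),\qquad\|B(z)\|\le K^{C'-2s}.
\]
Here $B$ is holomorphic, and $A$ is Hermitian and independent of $z$. The eigenvalues $\alpha_i$ of $A$ are within $K^{C-s}$ of the cluster; let $v_i$ be orthonormal eigenvectors. Rouch\'e's theorem gives the $\dim E$ resonances. The residue theorem gives
\[
   \sum_i(k_i^2-\alpha_i)=\frac{-1}{2\pi i}\oint\log\det\big(1+(z-A)^{-1}B\big)\,dz
   =-\sum_i\langle B(\alpha_i)v_i,v_i\rangle+O(K^{C'-4s}).
\]

Let $w_i\in v_i+E^\perp$ be the outgoing function such that $(L_z+zV)w_i\in\ms E$ at $z=\alpha_i$. Then $\|w_i-v_i\|_{H^1}\le K^{C'-s}$. The number $\Im\langle B(\alpha_i)v_i,v_i\rangle$ is the flux $\Im\int_{\partial\Bc}\Lambda w_i\,\bar w_i$. By \eqref{e:dark}, $w_i$ agrees on $\partial\Bc$ with $G(\alpha_iVw_i)$, up to a negligible error. Using \eqref{e:V}, we bound the flux by
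\[
   CK^4\|\Fc(f^\sharp\phi_{v_i}\delta_\T)\|^2+K^{C'-3s}+K^{C-N-2s}.
\]
The last term comes from replacing $\alpha_i$ by $z_*$, and its exponent $C$ does not depend on $N$. Sum over $i$ and change the basis of $E$. All the $\Im k_i$ have the same sign, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
We first replace layers by volume sources. For $y\in H^2(\T)$, let
\[
   Y=(\rho-1)_+\,\chi(K(\rho-1))\,y/p_0 ,
\]
where $\chi$ is a cut-off at $0$ and $p_0(\theta)$ is the coefficient of $\partial_\rho^2$ in $-P$ on $\rho=1$. Then
\[
   L_zY=y\delta_\T+g_1+h^2z\,g_2,\qquad g_1=-\II_\Ac PY,\quad g_2=K^2Y .
\]
The $g_\nu$ do not depend on $n$ or $z$. If $y$ has degree $O(K)$, then $\tn{g_\nu}_*\le C\|y\|$. Green's formula gives $\langle L_{z_j}Y,u_j\rangle=0$. By \eqref{e:dark}, $\Fc L_{z_*}Y=-i\Fc WY$ is negligible. Hence, up to negligible errors,
\begin{equation}\label{e:lift}
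   |\langle y,\phi_{u_j}\rangle|\le2\sum_\nu|\langle g_\nu,u_j\rangle|,\qquad
   \|\Fc(y\delta_\T)\|\le2\sum_\nu\|\Fc g_\nu\| .
\end{equation}
By \eqref{e:dark} again, the part $\Pi_{\ge3n_2}y$ contributes negligibly to $\Fc(y\delta_\T)$.

Let $d_\theta$ be the Dirichlet kernel of $\Pi_{<3n_2}$ centered at $\theta$. Let $g_{\nu,\theta}$ be the associated sources, so that $\tn{g_{\nu,\theta}}_*^2\le CK$. The coefficients of $f^\sharp$ have variance at most $C\ve^2K^{-2s}$, and its mean is $O(K^{-\infty})$. Taking the expectation in $f^\sharp$ and using Parseval's identity, we get
\begin{equation}\label{e:exp}
   \mathbb E\,\big\|\Fc\big(\Pi_{<3n_2}(f^\sharp\phi_{u_j})\delta_\T\big)\big\|^2
   \le C\ve^2K^{-2s}\int_\T\phi_{u_j}(\theta)^2\,\|\Fc(d_\theta\delta_\T)\|^2\,d\theta+O(K^{-\infty}).
\end{equation}

By Lemma \ref{l:band}(iii), $\phi_{u_j}(\theta)$ differs negligibly from $\langle\phi_{u_j},d_\theta\rangle$. By Lemma \ref{l:trap}, the unit ball of $E$ lies within $K^{C-5s}$ of the span of those $u_i^{a_1}$ whose eigenvalues are within $K^{-5s}$ of the cluster. Different clusters use different indices $i$. For these indices and $\epsilon=K^{-N}$, we have $\|G(z_*)-G_{b_2}^\epsilon(z_i^{a_1})\|\le K^{C-N}$.

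In view of \eqref{e:lift}, the sum of the integrals in \eqref{e:exp}, over all eigenfunctions of all trapped clusters, is thus at most
\[
   1+C\sum_{\nu,\nu'}\int_\T\ \sum_{z_i^{a_1}\in\Sigma_8}|\langle g_{\nu,\theta},u_i^{a_1}\rangle|^2\,
   \Im\big\langle G_{b_2}^\epsilon(z_i^{a_1})g_{\nu',\theta},g_{\nu',\theta}\big\rangle\,d\theta .
\]
By Proposition \ref{p:av}, the integral of this expression over $n\in\Ic$ is $O(K^2)$.

We have discarded from $\Ic\times\Uc$ a set of measure $O(K^{-2})$. On the remaining set, Lemmas \ref{l:trap} and \ref{l:sum} provide at least $2cK^2$ resonances with $(\Re k)^2\in\Sigma_8$. The sum of their widths has integral at most $C\ve^2K^{5-2s}$. By Markov's inequality, at least $cK^2$ of them satisfy $|\Im k|\le M\ve^2K^{3-2s}$, except on a set of measure $C/M$.

Let $K$ run through a geometric sequence $(K_m)$ such that every interval $[K,2K]$ with $K$ large contains one of the corresponding frequency windows. This proves the first assertion. The choice $M=m^{3/2}$ and the Borel--Cantelli lemma prove the second. Finally, for fixed $M$, the set on which the bound fails for all large $m$ has measure at most $C/M$, by Fatou's lemma. Letting $M\to\infty$ proves the third. \qed

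%=====================================================
\appendix
\renewcommand\thetheorem{\thesection.\arabic{theorem}}
\section{Technical lemmas}

\subsection{Cutting along an invariant circle}
We use Moser's twist theorem in finite smoothness \cite{Mos,Her}, in the following form. Let $\alpha$ be an interior rotation angle of an integrable twist map, with $|e^{ip\alpha}-1|\ge c/p^2$ for all integers $p\ne0$. For every $m$ there is $m'$, depending only on $m$, with this property: any exact symplectic map that is sufficiently $C^{m'}$-close has an invariant circle on which it is conjugate to the rotation by $\alpha$, and the embedding of this circle is $C^m$-close to the unperturbed one.

\begin{lemma}\label{l:kam}
Let $U$ be almost diagonal, with canonical map $o(1)$-close to an integrable twist map over an interval $I$ of values of $\xi$. Given $N$, there are $\xi_0$ in the interior of $I$ and an almost diagonal $T$ such that $Q=T\,\II_{hD\ge\xi_0}\,T^{-1}$ satisfies $[U,Q]=O(h^N)$. The number of derivatives required depends only on $N$.
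\end{lemma}

\begin{proof}
Let $M=4N+10$. Choose $\alpha$ as above, corresponding to the middle third of $I$. Finitely many choices cover our compact family of twist maps.

Apply Moser's theorem, and then $M$ steps of the Birkhoff normal form at the invariant circle. Each step solves an equation
\begin{equation}\label{e:coh}
   b(\theta+\alpha)-b(\theta)=g(\theta)-\hat g_0,
\end{equation}
with the loss of a fixed number of derivatives. The resulting exact symplectic change of variables is close to the identity. Quantize it by \eqref{e:fio} and conjugate $U$. We may then assume that $U=\Op_S(a)$ with $\partial_\theta S=O(|\xi-\xi_0|^M)$.

The function $\log a$ is periodic in $\theta$, since $U$ is almost diagonal. Conjugate $U$ by $\Op_0(\exp(h^j(\xi-\xi_0)^pb(\theta)))$. This adds $h^j(\xi-\xi_0)^p(b(\theta+\alpha)-b(\theta))$ to $\log a$, modulo terms of order $h^j(\xi-\xi_0)^{p+1}$ and $h^{j+1}$. Solve \eqref{e:coh} for $j,p<M$, in lexicographic order. Then $a$ is independent of $\theta$ modulo $O(h^M+|\xi-\xi_0|^M)$.

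Consider the matrix of $U$ in the Fourier basis. A column with $|h\ell-\xi_0|\le h^{1/2}$ is diagonal up to $O(h^{M/2-1})$. For the other columns, let $\ell'$ lie on the other side of $\xi_0/h$. The derivatives in $\theta$ of $S(\theta,h\ell)/h$ are $o(1)|\ell-\ell'|$, and $|\ell-\ell'|\ge h^{-1/2}$. Integration by parts bounds the corresponding entry by $C|\ell-\ell'|^{-M}$. Hence $[U,\II_{hD\ge\xi_0}]=O(h^N)$.
\end{proof}

\subsection{The interior boundary equation}
\begin{lemma}\label{l:layer}
Let $v$ be confined, with $\|\phi\|+h^2\|D^2\phi\|+h\|\psi\|\le C$. Then, in $L^2(\T)$,
\[
   k^{-1}\psi+i\sqrt{n^2-(D/k)^2}\,\phi=A_1k^{-1}\psi+A_2\phi+o(1),
\]
where the square root has nonnegative imaginary part, $\|A_\nu\|_{L^2\to L^2}\le C$ and $\|A_\nu\|_{L^1\to L^\infty}\le CK^{1/2}$.
\end{lemma}

\begin{proof}
Work on the curve $r=1+f^\flat(\theta)$. The trace of $v$ and $h$ times its normal derivative differ from $\phi$ and $h\psi$ by $o(1)$, and we keep the same names. Let $\Phi(d)=\frac i4H_0^+(nkd)$ with $d=|x-y|$. The normal derivative of Green's representation formula reads
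\[
   \tfrac12\psi+\int\partial_{\nu_x}\partial_{\nu_y}\Phi\;\phi=\int\partial_{\nu_x}\Phi\;\psi+O(K^{-40}).
\]
Here the first integral is a finite part, and
\[
   \partial_{\nu_x}\partial_{\nu_y}\Phi=-\frac{\Phi'}d\,\nu_x\!\cdot\nu_y
   -\Big(\Phi''-\frac{\Phi'}d\Big)\frac{(\nu_x\cdot(x-y))\,(\nu_y\cdot(x-y))}{d^2}.
\]

For a straight line, the first term of this kernel defines the multiplier $\frac i2\sqrt{n^2k^2-D^2}$. Both for the line and for our curve, the region $d\ge T/K$ contributes $O(KT^{-1/2})$ to its norm, by Schur's test. In the region $d\le T/K$, the curve rescaled by $K$ is $o(1)$-close in $C^3$ to a line with unit speed. So the first term acts on $\phi$ as this multiplier, up to $o(K)$.

In the remaining kernels, $\nu\cdot(x-y)=O(d^2)$. They define $A_1$ and $A_2$. These kernels are bounded for $Kd\le1$. Elsewhere they equal $(Kd)^{1/2}a\,e^{inkd}$, with $|\partial^ja|\le Cd^{-j}$. This gives the bound from $L^1$ to $L^\infty$.

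For the $L^2$ bound, split such a kernel into pieces $B_j$ on which $d\asymp2^{-j}$. Schur's test gives $\|B_j\|\le C(K2^{-3j})^{1/2}$, which suffices for $2^{3j}\ge K$. In arclength, the mixed derivative of $d$ is comparable to $d$, by strict convexity. After rescaling, H\"ormander's estimate \cite[Ch.~IX]{Stein} gives $\|B_j\|\le C$.

For $j'\ge j+C$, the phases in $B_j^*B_{j'}$ and $B_jB_{j'}^*$ have derivative at least $cK2^{-2j}$. One integration by parts gains the factor $(K2^{-2j-j'})^{-1}$ over Schur's test. These products therefore have norm $O(2^{-(j'-j)/2})$, and the Cotlar--Stein lemma concludes the proof.
\end{proof}

\end{document}
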